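\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{HQET propagators to all orders in $\ep$ from Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\ep$-expansion of every four-loop propagator-type integral of the heavy-quark effective theory, near any even dimension, contains only multiple zeta values at all orders. More precisely, each integral is a finite combination of series of uniform weight, with coefficients rational in $\ep$. For the complete set of master integrals this structure had been observed by numerical fits through weight twelve. The theorem holds for any number of loops, provided that each connected massless part of the diagram is a tree or contributes at most four loops. The proof reduces the diagrams to Selberg integrals. It also excludes alternating sums from the non-planar three-loop massless propagator with integer indices.
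\end{abstract}

\section{Introduction}

Propagator-type integrals of the heavy-quark effective theory (HQET) consist of massless lines attached to one straight heavy line. They determine the anomalous dimensions of the heavy-quark field and of heavy-light currents, and the small-angle expansion of the cusp anomalous dimension \cite{GLP,Grozin23}. Their dependence on the residual energy is a pure power, so each of them is essentially a function of the dimension $d$ alone.

The three-loop integrals were studied in Refs.~\cite{BB,Grozin00,CM}. At four loops, leading terms of many integrals were found by parametric integration \cite{GHS}, and numerical results were given in Ref.~\cite{LiuMa}. Lee and Pikelner \cite{LP} calculated all 54 master integrals by the method of dimensional recurrence and analyticity (DRA) \cite{Lee09}. Near $d=4$ they identified the coefficients through weight twelve as multiple zeta values (MZVs), using the PSLQ algorithm, and proposed a basis of conjecturally uniform weight. Such fits give no information on higher weights. Earlier closed formulas, in terms of $\Gamma$- and hypergeometric functions, cover 23 of the 54 integrals \cite{GrozinRev}. We know of no all-order result for the full set.

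There is a similar gap for massless propagators, which occur as subdiagrams. MZVs are proved to suffice at two loops \cite{BW} and for planar three-loop graphs \cite{Brown08,Panzer13}. For the non-planar three-loop graph the bound of Ref.~\cite{Panzer13} allows alternating sums, and Ref.~\cite{PanzerThesis} asks whether they ever appear. Recent four-loop massless data reach weight sixteen and contain only MZVs \cite{VKKL}.

In this paper we prove the all-order statement for all four-loop HQET propagator integrals, and for an infinite class at higher loops. The main observation is that a massless tree with its end points on a line is a combination of Selberg integrals, that is, of integrals of powers of distances between points on the real axis. This holds for any dimension and any indices. Through four loops every massless subdiagram reduces to trees, except for a box, and the box is a one-fold integral of trees.

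Section~\ref{sec:method} develops these steps. Section~\ref{sec:example} applies the first of them to the integral $J_{21}$ of Ref.~\cite{LP} and its $L$-loop generalization. The theorem and its consequences are in section~\ref{sec:results}, and section~\ref{sec:conclusion} lists what remains open.

\section{Method of calculation}
\label{sec:method}

We consider $L$-loop diagrams with $N$ vertices on the heavy line,
\begin{equation}\label{eq:J}
J=\int\prod_{j=1}^L\frac{d^dl_j}{i\pi^{d/2}}\,
\frac{\mathcal N}{\prod_{i=1}^{N-1}[1-2Q_i\cdot n-i0]^{\mu_i}\prod_e[-q_e^2-i0]^{\nu_e}}\,,\qquad n^2=1\,.
\end{equation}
Here $Q_i$ and $q_e$ are the momenta of heavy and massless lines, and $\mathcal N$ is a polynomial in $l_j\cdot l_k$ and $l_j\cdot n$ with rational coefficients.

The $V$ vertices that are not on the heavy line are called \emph{bulk} vertices. A massless line is an \emph{inner line}, a \emph{leg} or a \emph{chord} if it has two, one or no bulk ends. A \emph{component} is either a chord, or a connected piece of the graph of bulk vertices and inner lines, taken together with its legs. A component with $m$ legs and $h$ independent cycles of inner lines contributes $h+m-1$ loops to $L$. We call it a \emph{tree} if $h=0$, and we count chords as trees.

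\paragraph{Coordinate representation.}
Let $\mathcal N=1$. As in Ref.~\cite{GHS}, we go to Euclidean coordinate space, place the vertices of the heavy line at $t_in$, and integrate over its length. This gives
\begin{align}
J&=\frac{\Gamma(\sum\mu_i+2\sum\nu_e-Ld)}{\prod\Gamma(\mu_i)}\,M_G(s)\,,\qquad s_{i,i+1}=\mu_i-1,\quad\text{other } s_{ij}=0,\label{eq:JM}\\
M_G(s)&=\int\limits_{0=t_1<\dots<t_N=1}dt_2\dots dt_{N-1}\prod_{i<j}(t_j-t_i)^{s_{ij}}\,F_G(t)\,.\label{eq:M}
\end{align}
We keep all $s_{ij}$ as independent regulators. With $a_e=d/2-\nu_e$, the massless graph $G$ contributes
\begin{equation}\label{eq:F}
F_G=\int\prod_v\frac{d^dx_v}{\pi^{d/2}}\prod_e\frac{\Gamma(a_e)}{\Gamma(\nu_e)}X_e^{-a_e}
=\int\prod_e\frac{d\alpha_e\,\alpha_e^{\nu_e-1}}{\Gamma(\nu_e)}\,\frac{e^{-\Phi/U}}{U^{d/2}}\,.
\end{equation}
Here $X_e$ is the squared length of the line $e$, and $\Phi=\sum_{i<j}(t_j-t_i)^2\Phi_{ij}$. The graph polynomials $U(\alpha)$ and $\Phi_{ij}(\alpha)$ have non-negative coefficients. The function $F_G$ is a product over components.

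We use the following standard properties.
\begin{enumerate}
\item[(P1)] Either $F_G$ is scaleless and vanishes, or the $\alpha$-integral converges in an open cone of $(\Re d,\Re\nu)$, where $\Re a_e>0$. Its meromorphic continuation is a finite combination of convergent integrals of the same form, with coefficients rational in $d,\nu$ and polynomial in $t$ \cite{Speer,BFP,Panzer14}.
\item[(P2)] The usual rules of dimensional regularization hold. Put $d=d_0-2\ep$. For generic $\ep$, the functions $F_G$ and $J$ are regular at integer $\mu_i$ and at $\nu_e\in\mathbb Z+k_e\ep$ with $k_e\geqslant0$. A zero index contracts the line, and integration by parts is valid. Numerators can be traded for raised indices and even shifts of $d$ \cite{Tarasov}; in $F_G$ this produces coefficients polynomial in $t$.
\end{enumerate}
The polynomial $\Phi$ increases with the distances $t_j-t_i$. By (P1) and homogeneity, $F_G$ is therefore bounded by a power of the smallest distance, locally uniformly away from its poles in $(d,\nu)$. In particular, $M_G$ converges and is holomorphic there for large $\Re s_{ij}$.

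\paragraph{Uniform weight.}
From now on $d_0$ is even. A convergent power series in one or more variables has \emph{uniform weight} if, for some integer $w$, every coefficient of total degree $j$ is a rational combination of MZVs of weight $j+w$. The number $1$ has weight zero. Examples are $e^{\gamma_Ex}\Gamma(1+x)$ and its inverse.

Let $\cU$ be the ring of finite sums $\sum R_jP_j$, where the $R_j$ are rational functions over $\QQ$ and the $P_j$ have uniform weight. The variables will be $\ep$ and the deviations of exponents from chosen integer values. We denote the deviation of $a$ by $\hat a$. The set $\cU'=\cU+i\pi\cU$ is also a ring, since $\pi^2=6\zeta_2$. It contains $e^{i\pi x}$ and $(e^{i\pi x}-1)/(i\pi)$. An element of $\cU'$ which is real for real arguments lies in $\cU$.

The next lemma lets us remove regulators even when separate terms are singular.

\begin{lemma}\label{l:restr}
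Let $f$ be meromorphic on $\mathbb C^k$, with germ at the origin in $\cU$. Let $W$ be a linear subspace defined over $\QQ$, and suppose that $f$ is holomorphic at some point of $W$. Then $f|_W\in\cU$. The same holds for $\cU'$.
\end{lemma}
\begin{proof}
The function $f$ is holomorphic at a generic $x\in W$. Choose a rational vector $v$ such that no denominator of the $R_j$ vanishes identically on $W+\mathbb Cv$. Then $f(x)$ is the coefficient of $z^0$ in $\sum R_j(x+zv)P_j(x+zv)$. This is a finite sum of rational functions times derivatives of the $P_j$, and these derivatives have uniform weight.
\end{proof}

We call $M_G$ \emph{admissible} if it is meromorphic and
\begin{equation}\label{eq:adm}
e^{-\gamma_E(L\ep+2\sum\hat\nu_e)}M_G\in\cU
\end{equation}
near $\ep=0$ and any integer values of the $s_{ij}$.

\paragraph{Selberg integrals.}
Fix $y_0=0$, $y_1=1$ and integers $n_{ij}$. For a function $w(y)$ that depends only on the ordering of $y_0,\dots,y_K$, define
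\begin{equation}\label{eq:Z}
Z[w]=\int_{\mathbb R^{K-1}}dy_2\dots dy_K\;w(y)\prod_{i<j}(y_j-y_i)^{n_{ij}}|y_j-y_i|^{\delta_{ij}}\,.
\end{equation}
This converges absolutely when $n_{ij}+\delta_{ij}$ is close to $-2/3$ for $i=0,1$ and close to $0$ otherwise. We need the following published result.
\begin{enumerate}
\item[(P3)] $Z[w]$ is meromorphic in the $\delta_{ij}$. If $w$ takes rational values, then $Z[w]\in\cU$.
\end{enumerate}
It has two parts. First, integration by parts reduces the integrand to logarithmic forms, with coefficients in $\QQ(\delta)$ \cite{ESV,BD}. Second, the integral of a logarithmic form over one ordering is a convergent series of uniform weight divided by a product of linear forms in $\delta$; see Theorems 1.1 and 1.2 of Ref.~\cite{BD}, and the earlier Refs.~\cite{Terasoma,Brown06}.

Each bulk vertex will bring a factor $1/\pi$, and we must show that these factors cancel. We do this by iterating the monodromy relations of open strings \cite{Plahte,Stieberger}. A related weight drop, for convergent integrals of logarithmic forms over marked disks, was proved in Ref.~\cite{BPP}.

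\begin{lemma}\label{l:pi}
Split the points into non-empty blocks $B_0,\dots,B_k$, with $y_0,y_1\in B_0$. Let $w=w_0\cdots w_k$, where $w_j$ takes rational values and depends only on the ordering inside $B_j$. Then $Z[w]\in(i\pi)^k\cU'$.
\end{lemma}
\begin{proof}
The case $k=0$ is (P3). Let $k>0$ and work in the domain of absolute convergence. For every pair $y_i\notin B_k$, $y_j\in B_k$ replace $|y_j-y_i|^{\delta_{ij}}$ by
\[
(y_j-y_i+i0)^{\delta_{ij}}=|y_j-y_i|^{\delta_{ij}}\big[1+(e^{i\pi\delta_{ij}}-1)\theta(y_i-y_j)\big].
\]
A common translation of the points of $B_k$ does not change $w$. As a function of this translation, the new integrand is analytic in the upper half-plane and decays faster than the first inverse power. Its integral therefore vanishes. Expanding the brackets gives
\[
Z[w]=-\sum_{\Pi\ne\emptyset}\ \prod_{(i,j)\in\Pi}(e^{i\pi\delta_{ij}}-1)\ Z\Big[w\prod_{(i,j)\in\Pi}\theta(y_i-y_j)\Big],
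\]
where $\Pi$ runs over sets of such pairs. This identity continues to all $\delta$. Each $\theta$-function merges at most two blocks into one and comes with a factor in $i\pi\cU'$. Induction on $k$ completes the proof.
\end{proof}

\paragraph{Trees.}
Suppose that all components are trees, and choose a root among the bulk vertices of each. Let $\tau_v$ be the coordinate of $x_v$ along $n$, and $r_v$ its distance from the heavy line. An inner line $e$ joins a vertex $v$ to its parent $v'$. Let $\vartheta_e$ be the angle between their transverse positions, and put $u_e=\sin^2(\vartheta_e/2)$. For legs and inner lines we have, respectively,
\begin{equation}\label{eq:X}
X_e=(\tau_v-t_i)^2+r_v^2\,,\qquad X_e=(\tau_v-\tau_{v'})^2+(r_v-r_{v'})^2+4u_er_vr_{v'}\,.
\end{equation}
On a tree the angles are independent. The measure in Eq.~\eqref{eq:F} becomes
\begin{equation}\label{eq:measure}
\prod_v\frac{\Gamma(d/2)}{\Gamma(d-1)}\,\frac2\pi(2r_v)^{d-2}d\tau_v\,dr_v\ \prod_{e\ \rm inner}\frac{\Gamma(d-2)}{\Gamma(d/2-1)^2}[u_e(1-u_e)]^{d/2-2}du_e\,.
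\end{equation}
This holds for all real $d>2$, because integration from the leaves to the root reproduces the Gaussian integrals that define the $\alpha$-representation.

Chords only shift the $s_{ij}$. Up to $\Gamma$-functions, $M_G$ is thus a special case of
\begin{equation}\label{eq:T}
T=\int dt\prod_{i<j}(t_j-t_i)^{s_{ij}}\int\prod_v\frac2\pi(2r_v)^{\rho_v}d\tau_v\,dr_v\prod_{e\ \rm inner}[u_e(1-u_e)]^{\kappa_e}du_e\prod_eX_e^{-a_e}\,,
\end{equation}
in which all exponents are independent. We include in $T$ two auxiliary legs from every bulk vertex, ending at $t_1=0$ and $t_N=1$.

\begin{lemma}\label{l:tree}
The function $T$ is meromorphic. It belongs to $\cU$ near every point where all exponents are integers and all $\rho_v$ are even. Consequently, $M_G$ is admissible for every product of trees, even if different trees are taken in dimensions that differ by even integers.
\end{lemma}
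\begin{proof}
Take the exponents of the auxiliary legs close to $2/3$, and all other exponents small and positive. Let $T_\beta$ be the integral with $r_v$ replaced by $\beta r_v$ inside all $X_e$. For $\beta>0$, rescaling gives $T=\beta^{\sum(\rho_v+1)}T_\beta$. We continue this relation to $\beta=i$, as is done for string amplitudes \cite{KLT,Stieberger}.

Put $\xi_v=\tau_v-r_v$ and $\eta_v=\tau_v+r_v$, and use primes for the parent. At $\beta=i$ the expressions \eqref{eq:X} become
\begin{equation}\label{eq:Xlc}
X_e=(\xi-t_i)(\eta-t_i)\,,\qquad X_e=(1-u)(\xi-\xi')(\eta-\eta')+u(\xi-\eta')(\eta-\xi')\,,
\end{equation}
with the prescription $X_e+i0$. This integral converges absolutely, since its exponents are a small perturbation of those of the integrable function $\prod_v|\xi_v(1-\xi_v)\eta_v(1-\eta_v)|^{-2/3}$. During the rotation each $X_e$ has the form $b+\beta^2c$ with $b,c\geqslant0$, and $|b+\beta^2c|\geqslant|b-c|$ for $|\beta|=1$. Dominated convergence therefore justifies the continuation.

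For each inner line we now replace $u$ by a new point $y$ on the real axis:
\begin{equation}\label{eq:u}
u=\frac{(y-\xi)(\eta-\eta')}{(y-\eta')(\eta-\xi)}\,,\qquad
1-u=\frac{(\eta-y)(\xi-\eta')}{(y-\eta')(\eta-\xi)}\,.
\end{equation}
Both the propagator and the Jacobian factorize:
\begin{equation}\label{eq:fact}
X_e=\frac{(\xi-\eta')(\eta-\eta')(y-\xi')}{y-\eta'}\,,\qquad
\frac{du}{dy}=\frac{(\xi-\eta')(\eta-\eta')}{(\eta-\xi)(y-\eta')^2}\,.
\end{equation}
Let $\chi_v$ be the indicator function of $(\xi_v,\eta_v)$. If $\chi_v(\eta')=0$, the range $0<u<1$ corresponds to $\xi<y<\eta$. If $\chi_v(\eta')=1$, it corresponds to the complement of this interval, and $du/dy<0$. In both cases
\[
\int_0^1du=\int_{\mathbb R}dy\,\frac{du}{dy}\,[\chi_v(y)-\chi_v(\eta')]\,.
\]

The integrand is now a product of powers of differences of the points $t_i,\xi_v,\eta_v,y_e$. Separating the integer parts of the exponents, we obtain
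\begin{gather}
T=\pi^{-V}e^{\frac{i\pi}2\sum(\rho_v+1)}\,Z[w]\,,\label{eq:TZ}\\
w=\prod_i\theta(t_{i+1}-t_i)\prod_v\theta(\eta_v-\xi_v)\prod_{e\ \rm inner}[\chi_v(y_e)-\chi_v(\eta_{v'})]\prod_e\big[1+(e^{-i\pi\hat a_e}-1)\theta(-X_e)\big].\label{eq:w}
\end{gather}
The $\delta_{ij}$ are integer linear combinations of $\hat s,\hat\rho,\hat\kappa,\hat a$. Every ordering in the support of $w$ gives a convergent integral at our starting point, so Eq.~\eqref{eq:TZ} continues $T$ meromorphically.

Next we count the powers of $\pi$. Treat the $\delta_{ij}$ as independent and expand all brackets in Eq.~\eqref{eq:w}. Start from the blocks $\{t_1,\dots,t_N\}$, $\{\xi_v,\eta_v\}$ and $\{y_e\}$. Each inner line supplies one block $\{y_e\}$ and one factor, $\chi_v(y_e)$ or $\chi_v(\eta_{v'})$, which merges two blocks. At least $V+1$ blocks remain.

For a leg, $\theta(-X_e)$ involves two of the initial blocks. For an inner line it involves three, two of which have already been merged. Hence each $\theta(-X_e)$ lowers the number of blocks by at most one, and it comes with a factor in $i\pi\cU'$. By Lemma~\ref{l:pi}, every term lies in $(i\pi)^V\cU'$. By Lemma~\ref{l:restr}, the sum still does so after the $\delta_{ij}$ are specialized.

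The integer parts of the $\rho_v$ are even, so the prefactor in Eq.~\eqref{eq:TZ} is $\pm(i\pi)^{-V}e^{i\pi\sum\hat\rho_v/2}$. Thus $T\in\cU'$. Since $T$ is real for real exponents, $T\in\cU$.

Finally, set $\rho_v=d-2$ and $\kappa_e=d/2-2$, with the appropriate $d$ for each tree, and set the auxiliary exponents to zero. The convergence domain of $T$ is open and convex. By (P1) it meets this subspace unless $F_G=0$. So Lemma~\ref{l:restr} applies. The $\Gamma$-functions supply a factor $e^{\gamma_E(\ep+2\hat\nu_e)}$ for each line and $e^{-\gamma_E\ep}$ for each bulk vertex, times elements of $\cU$. As there are $L+V$ massless lines, we obtain Eq.~\eqref{eq:adm}. By (P2) and convergence at large $\Re s$, Lemma~\ref{l:restr} also allows us to put $\hat\nu_e=k_e\ep$ with integer $k_e\geqslant0$.
\end{proof}

\paragraph{Reduction to trees and the box.}
The \emph{box} is the component made of a cycle of four inner lines, with one leg at each vertex.

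\begin{lemma}\label{l:red}
A component with positive integer indices and $h+m-1\leqslant4$ is a finite combination of products of trees and of boxes with positive integer indices. The trees have indices in $\mathbb Z+k_e\ep$ with integer $k_e\geqslant0$. The coefficients do not depend on $t$ and preserve admissibility. No box occurs if the component has at most seven lines.
\end{lemma}
\begin{proof}
We discard scaleless graphs and use three operations.

(a) Two parallel inner lines are replaced by one line of index $\nu+\nu'-d/2$. The coefficient is
\[
\frac{\Gamma(d/2-\nu)\Gamma(d/2-\nu')\Gamma(\nu+\nu'-d/2)}{\Gamma(\nu)\Gamma(\nu')\Gamma(d-\nu-\nu')}\in e^{-\gamma_E\ep}\,\cU\,.
\]
Here $L$ decreases by one and $\sum k_e$ increases by one, in agreement with Eq.~\eqref{eq:adm}.

(b) Two lines carry the same momentum if they meet at a two-valent bulk vertex, or if they are the only legs of a component. We contract one of them and add its index to the other.

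(c) We apply the triangle rule \cite{CT} or the diamond rule \cite{RUV}. Both follow from a dilatation of $r$ loop momenta that run only through inner lines. The factor depending on $t$ contains only the momenta of legs and is not affected. The rules read
\begin{equation}\label{eq:rule}
\Big(rd-2\sum\nu_i-\sum\nu_j'\Big)F=\sum_j\nu_j'\,F\Big[\frac{k_j^2-p_j^2}{(k_j+p_j)^2}\Big],
\end{equation}
where the bracket is inserted in the momentum integrand. The momenta $k_j$, $p_j$, $k_j+p_j$ meet at a trivalent bulk vertex. The $\nu_i$ are the indices of the distinct lines $k_j$, and $\nu_j'$ is the index of $k_j+p_j$.

For a triangle of inner lines with two trivalent vertices, $r=1$, and $k_1=-k_2$ is the line joining these vertices. For the graph $K_{2,3}$ with a leg at each of its three two-valent vertices, $r=2$. In this case $k_1,k_2,k_3$ are the lines at one of the other two vertices, and the $p_j$ are the legs. The left coefficient is never identically zero. If the lines $k_j$ and $p_j$ have positive integer indices, iteration contracts one of them in every term.

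Each operation removes a line and preserves the sum of the loop number and $\sum k_e$. So the process stops, and this sum stays at most four. Consider a non-zero component with $h>0$ to which no operation applies. It has no parallel inner lines, all its valences are at least three, and $m\geqslant3$. Hence $h=1$ or $h=2$.

Let $h=1$, so that $m\leqslant4$. Every vertex of the cycle leads to at least one leg, and a branch containing a further bulk vertex leads to at least two. A cycle of length four therefore gives the box, and no longer cycle is possible. The box has four loops, so its indices are integers. A triangle with $m=4$ also has integer indices, and two of its vertices are trivalent, so (c) applies. A triangle with $m=3$ has three trivalent vertices and at most one non-integer index. Some side and its two adjacent legs avoid that index, so (c) applies again.

Let $h=2$. Then $m=3$ and all indices are integers. With $V$ bulk vertices there are $V+1$ inner lines. The absence of parallel lines gives $V\geqslant4$. The sum of valences is $2V+5\geqslant3V$, so $V\leqslant5$. If $V=4$, the inner graph is $K_4$ without one edge. It contains a triangle, and only one vertex is not trivalent. If $V=5$, all vertices are trivalent. The inner graph then either contains a triangle or is $K_{2,3}$, the only triangle-free graph with five vertices and six edges. In all cases (c) applies.
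\end{proof}

\paragraph{Indices of the box.}
Assume that the legs of the box end at four distinct points. For the rest of this section we label them $t_1,\dots,t_4$ in the cyclic order of the box, which need not be their order on the line. Let $k_i$ flow from vertex $i$ to vertex $i+1$, and put
\[
D_i=k_i^2,\qquad D_i'=(k_i-k_{i-1})^2,\qquad E_i=2i\,k_i\cdot n,\qquad g_i=t_{i+1}-t_i\,.
\]
The box integrals have the form
\begin{equation}
\av f_d=\int\prod_{i=1}^4\frac{d^dk_i}{\pi^{d/2}}\ \frac{f\,e^{\sum g_iE_i}}{\prod_iD_iD_i'}\,.
\end{equation}
We allow coefficients in $\QQ(d)[g_i^{\pm1}]$. The sign $\equiv$ denotes equality modulo integrals in which at least one of the eight denominators is absent, in any dimension $d+2k$.

\begin{lemma}\label{l:index}
For every sufficiently large $k$, a box with integer indices is $\equiv c\av1_{d-2k}$ with $c\in\QQ(d)[g_i^{\pm1}]$.
\end{lemma}
\begin{proof}
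We use the Baikov representation \cite{Baikov,Lee09}, with variables $D_i$, $D_i'$, $E_i$, $A=k_1\cdot k_3$ and $B=k_2\cdot k_4$. The measure is $C(d)P^{(d-6)/2}$, where $P$ is the Gram determinant of $k_1,\dots,k_4,n$ and $C(d)/C(d-2)\in\QQ(d)$. Thus $\av f_d$ is proportional to $\av{Pf}_{d-2}$.

Integration by parts in $D_i$ or $D_i'$ lowers any index greater than one. It also lowers $d$ by two and produces a polynomial numerator. We may therefore assume that the dimension is the required one, which we again call $d$, and that $f$ is a monomial in $A,B,E_i$.

At $D_i=D_i'=0$ the Gram determinant is
\[
P_0=AB\,(AB-pB-qA)\,,\qquad p=-\tfrac12E_1E_3\,,\quad q=-\tfrac12E_2E_4\,.
\]
If a polynomial vector field $\mathcal V$ in $A,B,E_i$ satisfies $\mathcal VP_0=bP_0$ with polynomial $b$, then integration by parts gives
\[
\av{\operatorname{div}(f\mathcal V)+f\,\mathcal V\big(\textstyle\sum g_iE_i\big)+\tfrac{d-6}2\,bf}\equiv0\,.
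\]
The field $A(A-p)\partial_A-pB\partial_B$ has $b=2A-3p$. If $f$ has degree $j$ in $A$ and $l$ in $B$, it gives
\[
(d-4+j)\av{Af}\equiv\big(\tfrac32d-7+j+l\big)\av{pf}.
\]
This removes $A$, and the symmetric relation removes $B$. The field $A\partial_A+E_1\partial_{E_1}$ has $b=2$. For a monomial $f$ in the $E_i$, of degree $j$ in $E_1$, it gives
\[
g_1\av{E_1f}\equiv-(d-4+j)\av f.
\]
This relation and its cyclic images remove the $E_i$.
\end{proof}

\paragraph{The scalar box.}
It remains to find $\mathcal B=\av1_d$. Dilatation of $k_i$ gives
\begin{equation}\label{eq:S}
(d-4)\mathcal B+g_i\av{E_i}=S_i\,,\qquad S_i=\av{\frac{D_i-D_{i-1}}{D_i'}+\frac{D_i-D_{i+1}}{D_{i+1}'}}.
\end{equation}
Every term of $S_i$ has seven lines. Since $\partial\mathcal B/\partial t_2=\av{E_1-E_2}$, we obtain
\begin{equation}\label{eq:ode}
\frac{\partial\mathcal B}{\partial t_2}=\frac{S_1-(d-4)\mathcal B}{t_2-t_1}+\frac{S_2-(d-4)\mathcal B}{t_2-t_3}\,.
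\end{equation}

The four points form three pairs of neighbours on the line, while the box has only two diagonals. We can therefore choose the labels so that $t_1<t_2$, and neither $t_3$ nor $t_4$ lies between them. In appendix~\ref{app} we show that, for $4<d<5$, the functions $\mathcal B$, $S_1$ and $S_2$ stay bounded as $t_2\to t_1$. The homogeneous solution $|(t_2-t_1)(t_2-t_3)|^{4-d}$ is unbounded there, so it is absent:
\begin{equation}\label{eq:box}
\mathcal B=\int_{t_1}^{t_2}dy\,\left|\frac{(y-t_1)(y-t_3)}{(t_2-t_1)(t_2-t_3)}\right|^{d-4}\left[\frac{S_1(t_1,y,t_3,t_4)}{y-t_1}+\frac{S_2(t_1,y,t_3,t_4)}{y-t_3}\right].
\end{equation}
The kernel is a product of powers of distances. Thus the box is replaced by seven-line graphs at the cost of one more point on the heavy line.

\section{Example: \boldmath$J_{21}$ integral at $L$ loops}
\label{sec:example}

The integral $J_{21}$ of Ref.~\cite{LP} has one bulk vertex, with legs ending at $0=t_1<t_2<t_3<t_4=1$, and a chord between $t_2$ and $t_3$. All indices equal one. Let $J^{(L)}$ be the same diagram with $L-3$ such chords, so that $J^{(4)}=J_{21}$. With $\lambda=d/2-1$, Eq.~\eqref{eq:JM} reads
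\begin{equation}
J^{(L)}=\Gamma(5-2L\lambda)\Gamma(\lambda)^{L+1}\int\frac{dt_2\,dt_3\;Y}{(t_3-t_2)^{2(L-3)\lambda}}\,,\qquad
Y=\int\frac{d^dx}{\pi^{d/2}}\prod_{i=1}^4|x-t_in|^{-2\lambda}.
\end{equation}

\paragraph{Contour rotation.}
Let $I_0,\dots,I_4$ be the intervals into which the $t_i$ divide the real axis. For $p\leqslant q$ put
\[
z_{pq}=\int\limits_{\xi\in I_p,\ \eta\in I_q,\ \xi<\eta}d\xi\,d\eta\,(\eta-\xi)^{2\lambda}\prod_{i=1}^4|(\xi-t_i)(\eta-t_i)|^{-\lambda}\,.
\]
These integrals converge for $\frac12<\lambda<1$, so no auxiliary legs are needed. The rotation gives
\[
Y=ie^{i\pi\lambda}C\sum_{p\leqslant q}e^{-i\pi\lambda(q-p)}z_{pq}\,,\qquad C=\frac{\Gamma(1+\lambda)}{\pi\Gamma(1+2\lambda)}\,.
\]
Divide by $ie^{i\pi\lambda}$ and take the imaginary part. With $[k]=\sin(k\pi\lambda)$ we find
\begin{equation}\label{eq:Y}
Y\cos\pi\lambda=C\sum_{p\leqslant q}[q-p]\,z_{pq}\,.
\end{equation}
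Near even $d$ the sines cancel the factor $1/\pi$ in $C$, as Lemma~\ref{l:tree} requires.

\paragraph{Monodromy relations.}
Fix one variable in $I_q$ and integrate the other just above the real axis. As in Lemma~\ref{l:pi}, the result is zero:
\[
\sum_{p\leqslant q}\varphi(p+1)z_{pq}+\sum_{p\geqslant q}\varphi(p-1)z_{qp}=0\,,
\]
where $\varphi(k)$ is any linear combination of $e^{\pm i\pi\lambda k}$. We can thus replace $[q-p]$ in Eq.~\eqref{eq:Y} by $b_{pq}=[q-p]-\varphi_q(p+1)-\varphi_p(q-1)$. Choose
\[
\varphi_q(k)=\frac{f_q[3-k]+f_{4-q}[k-1]}{[2]}\,,\qquad f_q=[q]-\frac{[4][q-1]}{2[3]}\,.
\]
Then $b_{0q}=b_{p4}=0$, so the unbounded intervals drop out. The other coefficients are
\[
b_{11}=b_{33}=-[2],\qquad b_{12}=b_{23}=-\frac{[2]^2}{[3]},\qquad b_{13}=-\frac{[1][2]}{[3]},\qquad b_{22}=-\frac{[2]^3}{[1][3]}\,.
\]
Put $Z_{pq}=\int dt_2\,dt_3\,(t_3-t_2)^{-2(L-3)\lambda}z_{pq}$. Using the reflection $t\to1-t$, we obtain for all $L$ and $d$
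\begin{equation}\label{eq:JL}
J^{(L)}=-\frac{\Gamma(5-2L\lambda)\Gamma(\lambda)^{L+1}}{\Gamma(1-\lambda)\Gamma(2\lambda)}
\left(2Z_{11}+\frac{2[2]}{[3]}Z_{12}+\frac{[1]}{[3]}Z_{13}+\frac{[2]^2}{[1][3]}Z_{22}\right).
\end{equation}
Each $Z_{pq}$ is a Selberg integral over four ordered points in $(0,1)$.

\paragraph{Poles and expansion.}
In the strip $0<\Re d<2$, the only divergence of the $Z_{pq}$ comes from $\eta\to\xi$. It gives a simple pole at $\lambda=-\frac12$, which is cancelled by $1/\Gamma(2\lambda)$. For every $L$, the only possible singularities of $J^{(L)}$ in this strip are therefore simple poles at the zeros of $[3]$, that is, at $d=\frac23$ and $d=\frac43$.

Near $d=2$ we may expand under the integral sign. The product $\Gamma(5-2L\lambda)Z_{pq}$ is the mean value of the integrand when the five gaps between neighbouring points are independent exponential variables of mean one. The logarithm of a sum of $k$ gaps has mean $\psi(k)$. This gives $\Gamma(5-2L\lambda)Z_{pq}=e^{2L\gamma_E\lambda}(1+c_{pq}\lambda+\dots)$, with
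\[
c_{11}=-\tfrac{47}6\,,\qquad c_{12}=\tfrac{13}6-2L\,,\qquad c_{13}=-\tfrac83\,,\qquad c_{22}=2-3L\,.
\]
The four coefficients in the bracket of Eq.~\eqref{eq:JL} equal $2,\frac43,\frac13,\frac43$ up to $\mathcal O(\lambda^2)$. Hence
\begin{equation}\label{eq:exp}
e^{L\gamma_E\ep}J^{(L)}(2-2\ep)=\frac{(-1)^{L+1}}{\ep^L}\left[10+\frac{40L+66}3\,\ep+\mathcal O(\ep^2)\right].
\end{equation}

\section{Results}
\label{sec:results}

\begin{theorem}
Let $J$ be an $L$-loop integral \eqref{eq:J} with integer indices and any numerator $\mathcal N$. Suppose that every component is a tree or contributes at most four loops. Then, for every even $d_0$, there are finitely many rational functions $R_j\in\QQ(\ep)$ and series $P_j$ of uniform weight such that
\begin{equation}\label{eq:main}
e^{L\gamma_E\ep}J(d_0-2\ep)=\sum_jR_j(\ep)P_j(\ep)\,.
\end{equation}
In particular, every Laurent coefficient is a rational linear combination of MZVs. For $L\leqslant4$ the hypothesis holds for all diagrams.
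\end{theorem}

\begin{proof}
Remove the numerator by (P2). The resulting polynomials in $t$ only shift the $\mu_i$. Apply Lemma~\ref{l:red} to each component that is not a tree. We are left with diagrams made of trees and boxes. By inserting heavy lines of index zero, we may assume that all legs end at distinct points. We now show that $M_G$ is admissible for such a diagram.

Apply Lemma~\ref{l:index} to every box. The terms with fewer lines reduce to trees by (P2) and Lemma~\ref{l:red}. The powers of $g_i$ only shift the $s_{ij}$ by integers. So it is enough to treat a product of trees and scalar boxes, with all boxes in a common dimension $d'=d-2k$.

Take a generic $d'\in(4,5)$ and large $\Re s_{ij}$. Insert Eq.~\eqref{eq:box} for every box, and split the integration domain according to the ordering of the old and new points. This writes $M_G$ as a finite sum of functions $\pm M_{G'}(s')$, where $G'$ consists of trees and seven-line components. As functions of $\ep$ and independent exponents $s'$, these are admissible by Lemmas~\ref{l:red} and \ref{l:tree}.

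The required values of $s'$ are integers plus integer linear combinations of $\ep$ and $\hat s_{ij}$. By the bound \eqref{eq:bound}, the integrals $M_{G'}$ converge in a neighbourhood of these values. Indeed, the singularity $(y-t_1)^{d'-5}$ is integrable, and all other singularities are suppressed by the large powers of the old distances. Lemma~\ref{l:restr} now shows that $M_G$ is admissible.

It remains to use Eq.~\eqref{eq:JM}. First set $s_{ij}=0$ for $j>i+1$. Lemma~\ref{l:restr} applies because the integral converges at large $\Re\mu_i$. Then multiply by the $\Gamma$-functions, which lie in $e^{-2\gamma_E(L\ep+\sum\hat\nu_e)}\cU$. Together with Eq.~\eqref{eq:adm} this gives $e^{L\gamma_E\ep}J\in\cU$, as a function of $\ep$ and the $\hat\mu_i$. By (P2) and Lemma~\ref{l:restr} we may finally set $\hat\mu_i=0$.
\end{proof}

\paragraph{Four loops and beyond.}
The theorem covers all 54 master integrals of Ref.~\cite{LP}. It removes the restriction to weight twelve, and proves that the class of constants used in the fits near $d=4$ is sufficient at every order. Since all four-loop integrals reduce to these master integrals, one finite list of series $P_j$ serves for all of them.

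Every order of the small-angle expansion of the four-loop cusp anomalous dimension is expressed through such integrals \cite{GHS,GLP}. In massless QCD all its Taylor coefficients, for each colour structure, are therefore rational combinations of MZVs. At five and more loops the theorem covers, in particular, every diagram whose massless components are trees, with any valences and any ordering of the legs.

\paragraph{Massless propagators.}
A three-loop massless propagator integral with integer indices equals $c(\ep)(-q^2)^{-\nu}$, where $\nu\in\mathbb Z+3\ep$. Joining its ends by a heavy line of index one gives the four-loop integral
\[
J=c(\ep)\,\frac{\Gamma(1+2\nu-d)\Gamma(d/2-\nu)}{\Gamma(\nu)}\,.
\]
The theorem implies $e^{3\gamma_E\ep}c(\ep)\in\cU$. Thus MZVs suffice for the non-planar graph at all orders. For integer indices this sharpens Theorem 1.1 of Ref.~\cite{Panzer13} and answers the question of Ref.~\cite{PanzerThesis}. Those works also allow $\ep$-dependent indices on this graph, which we do not cover.

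\paragraph{Checks of the results.}
Section~\ref{sec:example} uses no input from the DRA calculation, so it tests the contour rotation and the normalization. For $L=4$, Eq.~\eqref{eq:exp} gives $-10/\ep^4-226/(3\ep^3)$, in agreement with Eq.~(3.6) of Ref.~\cite{LP}. According to the same equation, the only poles of $J_{21}$ in $0<d<2$ are simple poles at $\frac23$ and $\frac43$. These are exactly the poles allowed by Eq.~\eqref{eq:JL}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that, near even dimensions, all HQET propagator integrals through four loops are finite combinations of MZV series of uniform weight. The same holds for an infinite class of diagrams at higher loops. The proof is a finite reduction to Selberg integrals and uses no numerical recognition of constants. We have not implemented it as a program.

Three questions remain open. First, we do not show that the series $P_j$ can be chosen as combinations of the master integrals themselves, so the uniform weight of the particular basis of Ref.~\cite{LP} is still a conjecture. Second, Eq.~\eqref{eq:TZ} holds in any dimension, but at odd $d$ it has half-integer exponents. Our argument therefore does not establish the alternating sums found near $d=3$. Third, at five loops we do not cover diagrams with a single component that contains a massless cycle.

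\appendix
\section{Convergence of the box}
\label{app}

Let $4<d<5$, and let $F(t_1,y,t_3,t_4)$ be the scalar box or any of the scalar graphs in $S_1$ and $S_2$. In the latter, one inner line is contracted and one leg has index two. Let $g$ be the smallest distance between $t_1,\dots,t_4$. We claim that
\begin{equation}\label{eq:bound}
0<F(t_1,y,t_3,t_4)\leqslant\mathrm{const}\cdot g^{16-4d}\qquad\text{for }t_1<y\leqslant t_2\,,
\end{equation}
locally uniformly in $d$.

All distances except $y-t_1$ are at least $g$. The $\alpha$-integrand in Eq.~\eqref{eq:F} can only increase if we put $y=t_1$ and place the three remaining points at $0,g/2,g$. By homogeneity it is enough to prove that this merged graph converges.

All $\nu_e$ and $a_e$ are positive, so the usual power counting applies \cite{Speer,GPS}. It has two conditions. Every connected subgraph with $\ell$ loops and at most one point on the heavy line must have $2\sum\nu_e>\ell d$. For every non-empty set of $k$ bulk vertices, the lines touching it must have $2\sum a_e>kd$.

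In the first condition $\ell\leqslant2$. A cycle has $\sum\nu_e\geqslant3$. Indeed, a cycle of length two occurs only when $D_1$ is cancelled, and then one of its two lines has index two by Eq.~\eqref{eq:S}. A two-loop subgraph has at least five lines. The condition therefore holds for $d<5$.

In the second condition, a proper subset of $k$ bulk vertices touches at least $k$ legs and $k+1$ inner lines. At most one of these has index two. Hence
\[
2\sum a_e-kd\geqslant(2k+1)(d-2)-2-kd=(k+1)(d-4)>0\,.
\]
For the set of all bulk vertices the same quantity equals $4(d-4)>0$. This proves Eq.~\eqref{eq:bound}.

\end{document}
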